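\documentclass[aps,prl,notitlepage,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{times}
\newcommand{\Jt}{J_\mathrm{tot}}
\newcommand{\Hr}{H_\mathrm{res}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Density-Induced Tunneling for Arbitrary Occupation Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density-induced tunneling has been measured through the doublon oscillation of a resonantly tilted Mott insulator, whose frequency follows the total amplitude $J+(2n-1)a_s\Delta J$ at uniform filling $n$. We extend this law to arbitrary occupation patterns and derive it from the generalized Hubbard model, with an error bound that is independent of the chain length and needs no cutoff on the boson number. The states reached from any Fock state are the lattice paths in a skew Young diagram, each box of which carries one definite total amplitude. We obtain a necessary and sufficient condition for the two tunneling processes to combine into one, and show that in the resonant limit any density of random defects removes the many-body damping. For a doubly occupied shell with holes we give the exact defect average.
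\end{abstract}

\maketitle

In the Hubbard model a particle tunnels at a rate that does not depend on the other particles. The two-body interaction, however, also has matrix elements that move a particle between sites. This bond-charge term was discussed for electrons in solids \cite{Hirsch}. For atoms in optical lattices it is known as density-induced tunneling and is the leading off-site correction for contact interactions \cite{Luhmann,Bissbort,Dutta}.

J\"urgensen \textit{et al.}~\cite{Jurgensen} observed the process in a Mott insulator with $n=1$ and $n=2$ atoms per site, tilted so that the energy $E$ per site matches the on-site interaction $U$ \cite{Simon,Meinert}. They found that the number of doubly occupied sites (doublons) oscillates at a frequency $\nu\Jt(n)/h$, where $\nu$ is a numerical factor and
\begin{equation}\label{eq:Jtot}
\Jt(n)=J+(2n-1)X,\qquad X=a_s\,\Delta J .
\end{equation}
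Here $J$ is the conventional amplitude and $X$ the density-induced one, proportional to the scattering length $a_s$. They checked the merging of both processes into one amplitude numerically on eight sites and stated it for nearly constant density. Holes were treated by averaging over chains of up to nine sites, with the coupling between chains neglected.

The theory of this resonance rests on the mapping of a uniform Mott state to a chain of dipoles with a nearest-neighbor blockade \cite{Sachdev}, now called the PXP model and realized on about 50 sites \cite{Su}. A recent study of density-induced tunneling in a tilted lattice treats two atoms numerically \cite{Hasan}. To our knowledge, the resonant dynamics of a general occupation pattern has not been classified. A size-independent justification of the resonant description is also lacking once $X\neq0$. Prethermalization theorems \cite{Abanin} reach very long times but require bounded local terms. The bosonic light cones of Ref.~\cite{Kuwahara} require hopping that is quadratic in the field operators, and quartic terms such as the present one are left open there.

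Here we address both problems. We bound the error of the resonant description for chains of any length (I), determine the accessible states and all tunneling amplitudes for every initial Fock state (II), and show that each connected part of the chain is a descending sequence of Mott plateaus (III). The law of Ref.~\cite{Jurgensen} is the special case of a single plateau. All results are analytic, and the proofs are given in the Supplementary Material.

We use the generalized Hubbard Hamiltonian of Ref.~\cite{Jurgensen} on an open chain of $L$ sites,
\begin{align}\label{eq:H}
H={}&\sum_i\Big[\frac{U_{n_i}}{2}\,n_i(n_i-1)+E\,i\,n_i\Big]\nonumber\\
&-\sum_i\Big(b_i^\dagger\big[J+X(n_i+n_{i+1})\big]b_{i+1}+\mathrm{h.c.}\Big),
\end{align}
with $n_i=b_i^\dagger b_i$. We allow the on-site energy $U_n$ to depend on the occupation, as it does through multi-orbital effects \cite{Luhmann}. Near resonance the energy
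\[
\lambda=|J|+|X|+\sup_{n\ge2}|U_n-E|
\]
is small compared with $|E|$. Both signs of $E$ are allowed, and the resonance $E\approx-U$ follows by reflecting the chain. The initial state is a Fock state with at most $m\ge1$ atoms per site, or a mixture of such states. Nothing is assumed about the occupations at later times.

The large part of $H$ is
\[
H_0=E\sum_i\big[\tfrac12n_i(n_i-1)+i\,n_i\big].
\]
A hop $\ket{n,n'}\to\ket{n+1,n'-1}$ on the bond $i$, which joins sites $i$ and $i+1$, changes $H_0$ by $E(n-n')$. The resonant hops are therefore $\ket{k,k}\leftrightarrow\ket{k+1,k-1}$ with $k\ge1$. We call such a hop a \textit{move of level} $k$. Keeping only these gives
\begin{align}
\Hr&=\sum_iu(n_i)-\sum_{i,k}g_k\big(\ket{k{+}1,k{-}1}\langle k,k|_{i}+\mathrm{h.c.}\big),\nonumber\\
g_k&=\sqrt{k(k+1)}\;\Jt(k),\label{eq:Hres}
\end{align}
where $u(n)=(U_n-E)\,n(n-1)/2$ contains the detunings.

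\textbf{(I)} \textit{Let $O=L^{-1}\sum_iO_i$, where $O_i$ is a function of the occupations within a distance $r_0$ of site $i$ and $|O_i|\le1$. Then, for all $L$ and all $t\ge0$,}
\begin{equation}\label{eq:bound}
\big|\av{O}_t-\av{O}^\mathrm{res}_t\big|\le C\,\frac{\lambda}{|E|}\,e^{c\lambda t/\hbar},
\end{equation}
\textit{where the two averages evolve with $H$ and $\Hr$, and $C$ and $c$ depend only on $m$ and $r_0$.}

The doublon density is such an observable. For any fixed number of tunneling times the error is thus of order $\lambda/|E|$, also for $L\to\infty$. The obstacle in the proof is that the density-induced amplitude grows like $n^2$, so that rare, highly occupied sites could matter. We identify a local measure of excess occupation that is conserved by all moves of level at most $m$. It bounds the error, and energy conservation bounds it in turn by the error. This closing step is modeled on weak-strong stability arguments for conservation laws \cite{Dafermos}.

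We now determine the states that $\Hr$ connects. Assign to each site the \textit{label}
\begin{equation}
y_i=n_i+i .
\end{equation}
A move exchanges two neighboring labels that differ by one. It therefore exchanges an even with an odd label, and the list $e_1,e_2,\dots$ of even labels and the list $o_1,o_2,\dots$ of odd labels, each read from left to right, are conserved. Only their interleaving changes. We draw the interleaving as a lattice path that starts at the origin and takes a horizontal step for an even label and a vertical step for an odd one.

Exchanging $e_\alpha$ and $o_\beta$ flips the path across the unit box with upper right corner $(\alpha,\beta)$. This can only happen on the bond $i=\alpha+\beta-1$. We define the level of the box as
\begin{equation}\label{eq:level}
k(\alpha,\beta)=\min(e_\alpha,o_\beta)-(\alpha+\beta-1)
\end{equation}
and call the box \textit{open} if $|e_\alpha-o_\beta|=1$ and $k(\alpha,\beta)\ge1$. From here on we assume $\Jt(k)\neq0$ for $1\le k\le m$. A vanishing amplitude would simply close the boxes of its level.

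\textbf{(II)} \textit{A path can be reached if and only if all boxes between it and the initial path are open. The reachable paths are all the paths between two extremal ones, which enclose a skew Young diagram. On these states $\Hr$ flips one box at a time, with the matrix element $-g_{k(\alpha,\beta)}$.}

This is the general form of Eq.~\eqref{eq:Jtot}. The total amplitude is a property of a box, and the filling $n$ is replaced by the level \eqref{eq:level}, which is read off from the initial state. As an example, the density step $\ket{2,2,1,1}$ has the labels $3,4,4,5$. Its diagram is a $2\times2$ square, whose six paths are the states $2211$, $3111$, $3201$, $2220$, $3120$ and $2310$. The middle bond carries two boxes. It tunnels with $J+X$ in $3111\leftrightarrow3201$ and with $J+3X$ in $2220\leftrightarrow2310$.

Statement (II) lists all the sectors into which the Hilbert space fragments \cite{Sala,Khemani}. No sector has more than $2^L$ states, whatever the filling, and the on-site parities identify the state within its sector. Related ideas are the commutation classes of words \cite{Cartier}, the two conserved patterns of the XXC chains \cite{Maassarani}, the resonant exchange of occupations in the untilted chain \cite{DeRoeck}, and the description of Ising interfaces by Young diagrams \cite{Balducci}.

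A bond that carries no box of the diagram is \textit{frozen}. Cutting the chain at the frozen bonds leaves \textit{clusters} that evolve independently. We call a site \textit{regular} if its two bonds carry one box each and these have the same level. A maximal run of regular sites is a \textit{plateau}.

\textbf{(III)} \textit{A cluster of any length consists of at most $m$ plateaus and at most $2m$ further sites. The levels of the plateaus lie between $1$ and $m$ and strictly decrease from left to right. On a plateau of level $k$ the occupations are}
\begin{equation}\label{eq:mott}
n_j=k+d_j-d_{j-1},\quad d_j\in\{0,1\},\quad d_{j-1}d_j=0,
\end{equation}
\textit{and a dipole $d_j$ between two regular sites flips with the matrix element $-g_k$ whenever $d_{j-1}=d_{j+1}=0$.}

The dipole chain of Ref.~\cite{Sachdev} is thus the only extended dynamics that the resonance supports at bounded density. For a uniform filling $n$ and $U_n=E$, the dipole density under $\Hr$ is a function of $g_nt/\hbar$ that is the same for all $n$, $J$ and $X$. With (I), this proves the scaling observed in Ref.~\cite{Jurgensen} for chains of any length, including the ratio $\sqrt3$ between the factors $\nu$ for $n=2$ and $n=1$.

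We can now say exactly when the two tunneling processes combine into one. Compare $\Hr$ with its standard Hubbard version, in which $X=0$ and $J$ is replaced by some $J_\mathrm{eff}$. The probabilities of all Fock states agree at all times if and only if
\begin{equation}\label{eq:criterion}
|\Jt(k)|=|J_\mathrm{eff}|\quad\text{for every level $k$ in the diagram.}
\end{equation}
For $X\neq0$, two levels $k\neq k'$ satisfy this only at the isolated value $J=-(k+k'-1)X$. Away from these values, a single amplitude exists precisely when all clusters with more than one site are dipole chains \eqref{eq:mott} of one common level. A Mott shell with random holes meets this condition for $n=1$ and for $n\ge4$. It violates it for $n=2$ and $n=3$.

Let us next consider the damping of the oscillation, which grows with the length of a perfect Mott chain \cite{Meinert}. Draw the initial occupations $n_i\le m$ from a translation-invariant ensemble, and let $\pi_R$ be the probability that $R$ given consecutive sites have the form \eqref{eq:mott} for some $1\le k\le m$. If $\pi_R\to0$ for $R\to\infty$, the mean doublon density of the infinite chain under $\Hr$ is
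\begin{equation}\label{eq:sum}
D(t)=\sum_\gamma\rho_\gamma D_\gamma(t).
\end{equation}
Here $\gamma$ runs over the initial patterns of finite clusters, $\rho_\gamma$ is their number per site, and $D_\gamma(t)$ is the doublon number of the isolated cluster. Omitting all clusters with $2m(R+1)$ or more sites changes $D(t)$ by at most $8m\pi_R$, \textit{at all times}. Hence $D(t)$ is almost periodic and returns arbitrarily close to $D(0)$ at arbitrarily late times.

An ergodic ensemble either has $\pi_R\to0$ or consists entirely of defect-free states of the form \eqref{eq:mott}. Only in the second case can the oscillation die out for good. Independently placed defects of any kind and any nonzero density fall into the first case, at every filling.

Finally, we apply this to the $n=2$ shell of Ref.~\cite{Jurgensen}, in which a site is empty with probability $p$ and doubly occupied with probability $q=1-p$. Apart from inert holes, the clusters are exactly the patterns $2^r0\,(20)^s$ with $r\ge1$ and $s\ge0$, where powers denote repetition. Their densities are
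\begin{equation}\label{eq:rho}
\rho_{r,s}=p^2q^r(pq)^s(1-pq)\times
\begin{cases}p,&r=1,\\ 1,&r\ge2.\end{cases}
\end{equation}
The clusters with $s\geq1$ contain the coupling that Ref.~\cite{Jurgensen} noted and neglected. Its effect is large for the shortest chain. Isolated pairs $\ket{2,0}$ are rarer than in that approximation by the factor $p(1-pq)$, which is $0.168$ at the reported $p\approx0.2$.

For $U_2=U_3=E$, the clusters $20$ and $220$ each oscillate at a single frequency,
\begin{equation}\label{eq:lines}
hf_1=2|g_1|,\qquad hf_2=2\sqrt{g_1^2+g_2^2},
\end{equation}
so that
\begin{equation}\label{eq:ratio}
\Big(\frac{f_2}{f_1}\Big)^2=1+3\,\Big(\frac{J+3X}{J+X}\Big)^2 .
\end{equation}
The standard Hubbard model gives $f_2=2f_1$ for every $J$. A deviation from this ratio measures $X/J$ at a single scattering length, with no empirical factor $\nu$ and no calibration of $J$. A uniform Mott state cannot do this, because there $X$ only rescales time. The pattern $020220$, repeated periodically, has these two lines and no others.

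In summary, we have extended the total tunneling amplitude from uniform Mott states to all occupation patterns and controlled its error independently of the system size. The constants in Eq.~\eqref{eq:bound} are not optimized and give no numerical error bar at the experimental parameters. The bound covers times up to order $(\hbar/\lambda)\ln(|E|/\lambda)$, so the absence of damping refers to the limit $\lambda/|E|\to0$. At finite $\lambda/|E|$, higher-order tunneling can eventually couple the clusters. Extending the time range, and computing the factor $\nu$ of the infinite dipole chain, remain open.

\section{Supplementary Material: Density-Induced Tunneling for Arbitrary Occupation Patterns}

\subsection{Maximal occupation under resonant tunneling}

We call site $j$ \textit{flagged} in two cases: if $n_j\ge m+2$, or if $n_j=m+1$ and the first label to the right of $j$ that differs from $y_j$ exists and is larger than $y_j$. Let $w_j=n_j$ on flagged sites and $w_j=0$ otherwise. Along a run of equal labels the occupation falls by one per site, so $w_j$ depends only on $n_j,\dots,n_{j+m+2}$.

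\textit{A move of level $k\le m$ leaves every $w_j$ unchanged.} The two sites of the move are unflagged before and after it. Indeed, the only occupation above $m$ is the left one of $\ket{m+1,m-1}$, and it is followed by a smaller label. Any other site $j$ keeps its occupation, so we need only consider $n_j=m+1$ and a move to the right of $j$.

Suppose that $j$ is flagged, so that the labels from $j$ onward read $y,\dots,y,z$ with $z>y$. Equal labels are never exchanged, so only a move that involves $z$ can matter. If $z$ is exchanged with the last $y$, it remains the first label different from $y$. If $z$ is exchanged with its right neighbor $z'=z\pm1\ge y$, the first different label is $z'$ when $z'>y$ and is $z$ when $z'=y$. Thus $j$ stays flagged. Since moves are reversible, an unflagged site also stays unflagged.

In a move of level $k\ge m+1$ the left site is flagged, both in $\ket{k,k}$ and in $\ket{k+1,k-1}$. The initial state has no flags. Therefore $\Hr$ only ever performs moves of level $k\le m$, and all occupations remain at most $m+1$.

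\subsection{Error of the resonant description}

We prove (I). Set $\hbar=\lambda=1$ and $\epsilon=1/|E|$. Constants depend only on $m$ and $r_0$, and $C$ may change from line to line. The left side of Eq.~\eqref{eq:bound} is at most 2, so we may assume that $\epsilon$ is below any given constant. The atom number is conserved, so the evolution takes place in a space of finite dimension. With averages taken under the full $H$, we define
\[
\eta(t)=\frac1L\sum_j\av{w_j^2}_t .
\]

\textit{Splitting of the Hamiltonian.} The hopping on bond $j$ conserves $\sigma_j=n_j+n_{j+1}$. At fixed $\sigma_j$ it equals $-[J+(\sigma_j-1)X](b_j^\dagger b_{j+1}+\mathrm{h.c.})$ and has norm at most $\sigma_j^2$. Also $|u(n)|\le n^2$. We write
\[
H=H_0+H_1,\qquad H_1=K+V+W,
\]
and use a subscript $j$ for the terms on site $j$ and bond $j$.
\begin{itemize}
\item $K_j$ contains the moves of level $k\le m$, and $u(n_j)$ for $n_j\le m+1$.
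\item $V_j$ contains the nonresonant hops with $\sigma_j\le2m+2$.
\item $W_j$ contains the move of level $m+1$, all hops with $\sigma_j\ge2m+3$, and $u(n_j)$ for $n_j\ge m+2$.
\end{itemize}
The terms $K_j$ and $V_j$ have norm at most $C$. By the preceding section, $K$ and $\Hr$ generate the same evolution of the initial state.

Let $B_j=w_j+w_{j+1}$ and $N_j=\tilde n_j+\tilde n_{j+1}$, where
\[
\tilde n_j=\max(n_j,2m+2)=\max(w_j,2m+2)
\]
and $n_{L+1}=w_{L+1}=0$. Every Fock state on which the hopping part of $W_j$ acts has $B_j\ge\sigma_j/2$, and every one on which its on-site part acts has $B_j\ge n_j$. Moreover $N_j\geq\sigma_j$ always. For all states $\phi$ and $\phi'$ we therefore have
\begin{align}
|\langle\phi|W_j|\phi'\rangle|&\le C\,\|B_j\phi\|\,\|B_j\phi'\|,\label{eq:formW}\\
|\langle\phi|H_{1,j}|\phi'\rangle|&\le C\,\|N_j\phi\|\,\|N_j\phi'\|.\label{eq:formH}
\end{align}
The weights satisfy $L^{-1}\sum_j\av{B_j^2}_t\le4\eta(t)$ and $L^{-1}\sum_j\av{N_j^2}_t\le C[1+\eta(t)]$.

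A nonresonant hop changes $H_0$ by a nonzero multiple of $E$ that depends only on the two occupations involved. Dividing each matrix element of $V_j$ by this change gives an operator $S_j$ on the same bond with
\[
V_j=[H_0,S_j],\qquad\|S_j\|\le C\epsilon .
\]
It acts only on occupations up to $2m+2$, so it commutes with every $N_l$. We put $S=\sum_jS_j$.

\textit{Comparison of the two evolutions.} Call a bounded, number-conserving operator \textit{admissible} if it commutes with $H_0$ and with every $w_j$. It then commutes with every $B_j$ and $N_j$. The terms $K_j$ and all bounded functions of the occupations are admissible. Let $A=L^{-1}\sum_iA_i$, where $A_i$ is admissible, has norm at most $C$ and acts within a fixed distance $\ell_0\geq1$ of $i$. Put $A(\tau)=e^{iK\tau}Ae^{-iK\tau}$.

We use the Lieb-Robinson bound for $K$ only \cite{LR,NSY}. For a chain with uniformly bounded on-site and nearest-neighbor terms, it states that
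\[
\|[A_i(\tau),Y]\|\le C\|Y\|\,e^{v\tau-\ell}
\]
for every bounded $Y$ acting at a distance at least $\ell$ from $i$. The constants $C$ and $v\ge1$ do not depend on the length of the chain or on the on-site dimension.

Evolve $A_i$ with those terms of $K$ that lie within a distance $\ell$ of $i$. Let $A_{i\ell}(\tau)$ be the difference between the results for $\ell$ and $\ell-1$, or the result itself for $\ell=\ell_0$. Duhamel's formula and the Lieb-Robinson bound give
\begin{equation}\label{eq:LR}
A_i(\tau)=\sum_{\ell\ge\ell_0}A_{i\ell}(\tau),\qquad\|A_{i\ell}(\tau)\|\le Ce^{v\tau-\ell}.
\end{equation}
Each $A_{i\ell}$ is admissible and acts within a distance $\ell$ of $i$.

Differentiating $\av{A(t-t')}_{t'}$ with respect to $t'$ yields
\begin{equation}\label{eq:duhamel}
\av{A}_t-\av{A}^\mathrm{res}_t=i\int_0^t\!dt'\,\av{[V+W,A(\tau)]}_{t'},
\end{equation}
with $\tau=t-t'$. Since $A_{i\ell}$ commutes with $B_j$, Eq.~\eqref{eq:formW} gives $|\av{[W_j,A_{i\ell}]}|\le C\|A_{i\ell}\|\av{B_j^2}$. The commutator vanishes for $|i-j|>\ell+1$. Summing over $i$, $j$ and $\ell$, we find
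\begin{equation}\label{eq:W}
|\av{[W,A(\tau)]}_{t'}|\le Ce^{v\tau}\eta(t').
\end{equation}

For the term with $V$ let $Z(\tau)=[S,A(\tau)]$. Because $A(\tau)$ commutes with $H_0$, we have $[V,A(\tau)]=[H_0,Z(\tau)]$, and hence
\begin{equation}\label{eq:V}
i\av{[V,A(\tau)]}_{t'}=\frac{d}{dt'}\av{Z}_{t'}+\av{\partial_\tau Z}_{t'}-i\av{[H_1,Z]}_{t'}.
\end{equation}
The operator $Z$ is $L^{-1}$ times the sum of the terms $[S,A_{i\ell}]$. Each of them has norm at most $C\epsilon\,\ell\,e^{v\tau-\ell}$, acts within a distance $\ell+1$ of $i$, and commutes with every $N_j$. With Eq.~\eqref{eq:formH}, the same summation as before gives
\[
\|Z\|\le C\epsilon e^{v\tau},\qquad|\av{[H_1,Z]}_{t'}|\le C\epsilon e^{v\tau}[1+\eta(t')].
\]
The bound on $\|Z\|$ also holds for $\|\partial_\tau Z\|$, since the derivative replaces $A_i$ by the local admissible operator $i[K,A_i]$. Inserting Eqs.~\eqref{eq:W} and \eqref{eq:V} into Eq.~\eqref{eq:duhamel}, we obtain
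\begin{align}
&\big|\av{A}_t-\av{A}^\mathrm{res}_t\big|\le C\,\Phi(t),\label{eq:compare}\\
&\Phi(t)=\epsilon e^{vt}+\int_0^t\!dt'\,e^{v(t-t')}\eta(t').\nonumber
\end{align}

\textit{The center of mass.} The same bound holds for $M=L^{-1}\sum_jj\,n_j$. The current $I=i[K,M]=L^{-1}\sum_ji[K_j,n_{j+1}]$ is an observable of the type $A$, and
\[
\av{M}_t-\av{M}_t^\mathrm{res}=\int_0^t\!dt'\big(\av{I}_{t'}-\av{I}^\mathrm{res}_{t'}+i\av{[V+W,M]}_{t'}\big).
\]
The first two terms contribute at most $C\int_0^t\Phi\,dt'\le C\Phi(t)$. The commutator $[W_j,n_{j+1}]$ only changes the relative sign of the two hopping directions and removes the on-site part. It therefore obeys Eq.~\eqref{eq:formW}, and $W$ contributes at most $C\int_0^t\eta\,dt'$. For $V$ we use Eq.~\eqref{eq:V} with the time-independent $Z=[S,M]=L^{-1}\sum_j[S_j,n_{j+1}]$, which gives at most $C\epsilon+C\epsilon\int_0^t(1+\eta)\,dt'$. All contributions are bounded by $C\Phi(t)$.

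\textit{Energy conservation.} Let $G=L^{-1}\sum_j(n_j^2-w_j^2)$. Its terms are local functions of the occupations, bounded by $(m+1)^2$, so Eq.~\eqref{eq:compare} applies to it. We have the identity
\[
\frac{2H_0}{EL}=\frac1L\sum_jw_j^2+G+2M-\frac1L\sum_jn_j .
\]
Under $K$, the left side is conserved and all $w_j$ vanish. Under $H$, the sum $H_0+H_1$ is conserved, so by Eq.~\eqref{eq:formH} the mean of the left side changes by at most $C\epsilon[1+\eta(t)]$. Subtracting the two averages gives
\[
\eta(t)\le C\epsilon[1+\eta(t)]+C\Phi(t).
\]
For small $\epsilon$ this implies $\eta\le C\Phi$. Then $\dot\Phi=v\Phi+\eta\le(v+C)\Phi$ and $\Phi(0)=\epsilon$, so $\Phi(t)\le\epsilon e^{(v+C)t}$. Equation~\eqref{eq:compare} with $A=O$ proves (I). Mixtures follow by linearity.

\subsection{Sectors of the resonant Hamiltonian}

We prove (II). Describe a path by the number $x_i$ of even labels on the first $i$ sites. Then $x_i-x_{i-1}\in\{0,1\}$, and $x_0$ and $x_L$ are fixed. A flip across the box $(\alpha,\beta)$ changes only $x_i$ with $i=\alpha+\beta-1$, between the values $\alpha-1$ and $\alpha$. If $|e_\alpha-o_\beta|=1$, the two orders of these labels give the occupations $\ket{k,k}$ and $\ket{k+1,k-1}$ with $k=k(\alpha,\beta)$. The moves are therefore exactly the flips across open boxes, with the stated matrix element.

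To reach a path one must flip every box between it and the initial path, so all these boxes must be open. Conversely, let $x\neq x'$ be two paths with only open boxes between them. Take a maximal interval $i_1\le i\le i_2$ on which $x_i<x_i'$; the case $x_i>x'_i$ is symmetric. Step $i_1$ of $x$ is vertical and step $i_2+1$ is horizontal. For some $i$ in the interval, step $i$ is thus vertical and step $i+1$ horizontal. Flipping this corner raises $x_i$ by one and removes one box between the paths. By induction, $x'$ is reached with one flip of each box between $x$ and $x'$.

The condition just proved restricts each $x_i$ separately to an interval. It is therefore inherited by the pointwise maximum $x^+$ and minimum $x^-$ of all reachable paths, which are again paths, and by every path between them. This proves (II).

On bond $i$ the diagram has the boxes with $x_i^-<\alpha\le x_i^+$. Where $x_i^+=x_i^-$, all reachable paths pass through the same point. The sector is then a product of a left and a right part, and $\Hr$ is the sum of their Hamiltonians. This is the decomposition into clusters.

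\subsection{Levels along a cluster}

We prove (III). Every box of the diagram is flipped on the way from $x^-$ to $x^+$, so its level lies between $1$ and $m$. For an open box, Eq.~\eqref{eq:level} reads $k=(e_\alpha+o_\beta+1)/2-\alpha-\beta$. Two adjacent boxes of the diagram therefore satisfy
\begin{equation}\label{eq:drop}
k(\alpha,\beta)-k(\alpha+1,\beta)=1-\tfrac12(e_{\alpha+1}-e_\alpha),
\end{equation}
and likewise in the vertical direction with the odd labels. This has three consequences.

(a) The drop \eqref{eq:drop} is $0$, $1$ or $2$, because $e_\alpha$ and $e_{\alpha+1}$ both equal $o_\beta\pm1$.

(b) Along three consecutive boxes in a line the level drops by at least one, because $e_{\alpha+2}-e_\alpha\le2$ for the same reason.

(c) Across a $2\times2$ block, from $(\alpha,\beta)$ to $(\alpha+1,\beta+1)$, the level drops by at least one. Otherwise $e_{\alpha+1}=e_\alpha+2$ and $o_{\beta+1}=o_\beta+2$. But the first equation forces both odd labels to equal $e_\alpha+1$.

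We assign a number $\bar k_i$ to each bond of the cluster. If the bond carries one box, $\bar k_i$ is its level. If it carries several, let $(\alpha,\beta)$ be the one with $\alpha=x_i^+$, and let $\bar k_i$ be the mean level of the block
\[
Q_i=\{\alpha-1,\alpha\}\times\{\beta,\beta+1\}.
\]
This block lies in the diagram. Indeed $x_i^-\le\alpha-2$, which implies $x^-_{i-1}<\alpha-1\le x^+_{i-1}$ and $x^-_{i+1}<\alpha\le x^+_{i+1}$.

Now compare two consecutive bonds. If both carry one box, these boxes are adjacent, and by (a) $\bar k$ stays constant or drops by at least one. If both carry several, their blocks are shifted by one unit, and by (b) $\bar k$ drops by at least $1/2$. If exactly one carries several, the box on the other bond is the first or last corner of the block, and by (c) $\bar k$ again drops by at least $1/2$. Thus $\bar k$ is constant across regular sites and drops by at least $1/2$ across every other interior site of the cluster.

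The number $x_i^+-x_i^-$ of boxes changes by at most one from bond to bond, so the first and the last bond of a cluster carry one box each. The total drop of $\bar k$ is at most $m-1$. At most $2(m-1)$ interior sites therefore fail to be regular, and the two end sites bring the count to $2m$. The levels of successive plateaus are strictly decreasing integers, so there are at most $m$ plateaus.

It remains to describe a regular site $j$. Up to interchanging even and odd labels, its two boxes are $(\alpha,\beta)$ and $(\alpha+1,\beta)$ with $j=\alpha+\beta$. Equal levels mean $e_\alpha=o_\beta-1$, $e_{\alpha+1}=o_\beta+1$ and $k=o_\beta-j$. Let $d_i=1$ if the larger label of the box on bond $i$ stands to the left of the smaller one, and $d_i=0$ otherwise. Then $x_{j-1}=\alpha-d_{j-1}$ and $x_j=\alpha+d_j$. The path condition $x_j-x_{j-1}\le1$ is the blockade $d_{j-1}d_j=0$. In the three allowed cases site $j$ carries the label $e_\alpha$, $o_\beta$ or $e_{\alpha+1}$, which gives Eq.~\eqref{eq:mott}. The flip rule follows from (II).

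The first site of a cluster takes part only in the flip of the single box on its bond. If this box has level $k$, the site holds $k$ or $k+1$ atoms. In the same way the last site holds $k'$ or $k'-1$ atoms, where $k'$ is the level on the last bond. A cluster with only one level has no drop of $\bar k$ and is thus a dipole chain from end to end.

\subsection{Condition for a single tunneling amplitude}

Suppose that Eq.~\eqref{eq:criterion} holds. Multiply each path by the product of the signs of $\Jt(k)/J_\mathrm{eff}$ over the boxes between it and the initial path. This maps one Hamiltonian onto the other and preserves all probabilities.

Conversely, consider a path that is separated from the initial one by $l$ boxes. Its amplitude at short times is
\[
\frac{(it/\hbar)^l}{l!}\,\mathcal N\prod_\mathrm{boxes}g_k+O(t^{l+1}),
\]
where $\mathcal N\ge1$ counts the orders in which the boxes can be flipped. Equal probabilities in both models imply $\prod|\Jt(k)|=|J_\mathrm{eff}|^l$ for every reachable path. Each box of the diagram is the only difference between some two reachable paths. Dividing their equations gives Eq.~\eqref{eq:criterion}.

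For a Mott shell with holes, note that a move on bond $i$ requires
\begin{equation}\label{eq:move}
n_i\ge1\quad\text{and}\quad n_i-n_{i+1}\in\{0,2\}.
\end{equation}
As long as the holes are untouched, an initially occupied site to the left of a hole holds $n$ or $n-1$ atoms. It can feed the hole only if it holds two. For $n=1$ and $n\ge4$ this never happens, and only the level $n$ occurs. For $n=2$ the pattern $220$ has the levels 2 and 1. For $n=3$ the sequence $330\to420\to411$ has the levels 3 and 1.

\subsection{Doublon dynamics for random occupations}

Suppose that site $j$ lies in a cluster with at least $\ell=2m(R+1)$ sites, and choose $\ell$ consecutive sites of this cluster that include $j$. By (III), at least $2mR$ of them are regular, and they form at most $m$ runs. One run thus has at least $2R$ sites. It contains a complete block of a fixed partition of the chain into blocks of length $R$, and the initial state has the form \eqref{eq:mott} on this block. At most $2\ell/R\le8m$ blocks lie within a distance $\ell-1$ of $j$. For every $L$, the mean fraction of sites in clusters of $\ell$ or more sites is therefore at most $8m\pi_R$.

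Next fix a configuration on the infinite line and restrict it to a window. A sequence of moves that is possible in one window is possible in every larger one. As both ends recede, each bond therefore changes its status at most once, from frozen to not frozen. The probability that a cluster with pattern $\gamma$ begins at a given site thus converges to a limit $\rho_\gamma$. By translation invariance, $\rho_\gamma$ is also the limit of the mean number of these clusters per site.

There are finitely many patterns with fewer than $\ell$ sites, and $D_\gamma(t)$ lies between zero and the length of $\gamma$. Together with the estimate above, this proves Eq.~\eqref{eq:sum} and its truncation bound, uniformly in $t$. Each truncated sum is a finite sum of undamped oscillations. By Dirichlet's approximation theorem it returns arbitrarily close to its initial value at arbitrarily late times, and so does the uniform limit $D(t)$.

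For nested windows, the events that define $\pi_R$ decrease. Since $k$ takes only $m$ values, their intersection is the event that the whole line has the form \eqref{eq:mott}. This event is translation invariant and has probability 0 or 1 in an ergodic ensemble, which gives the alternative stated in the main text.

For independent, identically distributed sites, let two different occupations have the probabilities $p_1,p_2>0$. In a pattern \eqref{eq:mott}, equal neighbors occur only with the value $k$. Hence $\pi_R\le(1-p_1^2)^{\lfloor R/2\rfloor}+(1-p_2^2)^{\lfloor R/2\rfloor}$, which decays exponentially.

\subsection{Exact average over holes in the $n=2$ shell}

Let $0<p<1$. Join each maximal run of doublons with the hole that follows it into a block $2^r0$, and call the remaining holes spare. Attach each block $20$ to the preceding block if no spare hole lies between them. This divides the line into spare holes and words $2^r0(20)^s$. A word with $r=1$ always follows a spare hole.

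Every bond inside a word admits a move, either in the initial state or in the reachable state $2^{r-1}1^{2s+2}$. As long as no move has occurred between these pieces, the last site of a word holds 0 or 1 atoms, and the first site of a word with $r\ge2$ holds 2 or 3. A bond between two pieces then has an empty left site, or it has the occupations $\ket{1,0}$, $\ket{1,2}$ or $\ket{1,3}$. None of these satisfies Eq.~\eqref{eq:move}. The pieces are therefore exactly the clusters.

A word begins at a given site if three independent conditions hold. Its own occupations have the probability $q^rp\,(pq)^s$. The next two sites must differ from $20$, which has the probability $1-pq$. It must be preceded by one hole if $r\ge2$ and by two holes if $r=1$. The product is Eq.~\eqref{eq:rho}. As a check, $\sum r\rho_{r,s}=q-p^2q^2$ and $\sum s\rho_{r,s}=p^2q^2$ add up to the doublon density $q$. Treating all blocks as independent would give the density $p^2q$ for isolated pairs $20$, in place of $\rho_{1,0}=p^3q(1-pq)$.

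The cluster $20$ has the two states $20$ and $11$. The cluster $220$ has the three states $211$, $220$ and $310$, on which $\Hr$ is, up to a constant,
\[
\begin{pmatrix}E-U_2&-g_1&0\\-g_1&0&-g_2\\0&-g_2&3U_3-2U_2-E\end{pmatrix}.
\]
Its upper left $2\times2$ block describes the cluster $20$. For $U_2=U_3=E$ and with $\Omega^2=g_1^2+g_2^2$, the doublon numbers are
\begin{align*}
D_{20}(t)&=\cos^2(g_1t/\hbar),\\
D_{220}(t)&=2-\big(2-g_1^2/\Omega^2\big)\sin^2(\Omega t/\hbar).
\end{align*}
This gives Eqs.~\eqref{eq:lines} and \eqref{eq:ratio}. The repeated pattern $020220$ splits into a spare hole and these two clusters. When multi-orbital shifts separate the resonances, as observed in Ref.~\cite{Jurgensen}, the clusters and the densities \eqref{eq:rho} are unchanged. The frequencies must then be taken from the eigenvalue differences of the two matrices.

\begin{thebibliography}{99}
\bibitem{Hirsch} J. E. Hirsch, Physica C \textbf{158}, 326 (1989).
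\bibitem{Luhmann} D.-S. L\"uhmann, O. J\"urgensen, and K. Sengstock, New J. Phys. \textbf{14}, 033021 (2012).
\bibitem{Bissbort} U. Bissbort, F. Deuretzbacher, and W. Hofstetter, Phys. Rev. A \textbf{86}, 023617 (2012).
\bibitem{Dutta} O. Dutta \textit{et al.}, Rep. Prog. Phys. \textbf{78}, 066001 (2015).
\bibitem{Jurgensen} O. J\"urgensen, F. Meinert, M. J. Mark, H.-C. N\"agerl, and D.-S. L\"uhmann, Phys. Rev. Lett. \textbf{113}, 193003 (2014); arXiv:1407.0835.
\bibitem{Simon} J. Simon \textit{et al.}, Nature \textbf{472}, 307 (2011).
\bibitem{Meinert} F. Meinert \textit{et al.}, Phys. Rev. Lett. \textbf{111}, 053003 (2013).
\bibitem{Sachdev} S. Sachdev, K. Sengupta, and S. M. Girvin, Phys. Rev. B \textbf{66}, 075128 (2002).
\bibitem{Su} G.-X. Su \textit{et al.}, Phys. Rev. Research \textbf{5}, 023010 (2023); arXiv:2201.00821.
\bibitem{Hasan} M. S. Hasan, V. Mittal, and T. Sowi\'nski, arXiv:2610.28278.
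\bibitem{Abanin} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{Kuwahara} T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun. \textbf{15}, 2520 (2024); arXiv:2206.14736.
\bibitem{Dafermos} C. M. Dafermos, Arch. Ration. Mech. Anal. \textbf{70}, 167 (1979).
\bibitem{Sala} P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X \textbf{10}, 011047 (2020).
\bibitem{Khemani} V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B \textbf{101}, 174204 (2020).
\bibitem{Cartier} P. Cartier and D. Foata, \textit{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Mathematics Vol.~85 (Springer, 1969).
\bibitem{Maassarani} Z. Maassarani, Phys. Lett. A \textbf{244}, 160 (1998).
\bibitem{DeRoeck} W. De Roeck and F. Huveneers, Commun. Math. Phys. \textbf{332}, 1017 (2014).
\bibitem{Balducci} F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio, and C. Vanoni, Phys. Rev. Lett. \textbf{129}, 120601 (2022).
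\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).
\end{thebibliography}

\end{document}
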